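\documentclass[11pt]{article}
\title{Rainbow matchings and algebras of sets:\\ the exact bound for every $n\ge 4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsthm, amsmath, amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\theoremstyle{definition}
\newtheorem*{charging}{Charging Scheme}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\maketitle

\begin{abstract}
Let $\mathfrak v(n)$ be the least integer with the following property: Any $n$ equivalence relations on a finite set, each with at least $\mathfrak v(n)$ elements in classes of size two or more, admit $n$ disjoint pairs, the $i$th of which is equivalent under the $i$th relation. Grinblat (2002), who met this function in the study of algebras of sets, asked whether $\mathfrak v(n)=3n-2$ for all $n\ge 4$.

Nivasch and Omri proved that $\mathfrak v(n)\le 16n/5+O(1)$, and Munh\'a Correia and Sudakov later proved that $\mathfrak v(n)=3n-2$ for all sufficiently large $n$. We answer Grinblat's question in full: $\mathfrak v(n)=3n-2$ for every $n\ge 4$.
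\end{abstract}

\section{Introduction}

This paper settles a problem of Grinblat~\cite{g02,g15} that originates in the theory of algebras of sets. An \emph{algebra} on a set $Y$ is a nonempty family of subsets of $Y$ that is closed under complements and finite unions. Grinblat studied when several algebras can together contain every subset of $Y$.

In the course of this work he considered $n$ algebras, each of which omits at least $\mathfrak v$ pairwise disjoint sets. He asked how large $\mathfrak v$ must be to guarantee pairwise disjoint sets $U_1,V_1,\ldots,U_n,V_n$ such that no member of the $i$th algebra contains one of $U_i,V_i$ while missing the other entirely. As shown in~\cite{g15}, the question reduces to an equivalent one about finite sets, and we work only with that version.

\subsection{The combinatorial problem}

Let $A_1,\ldots,A_n$ be equivalence relations on a finite set $X$. The \emph{kernel} $K_i$ of $A_i$ is the union of its classes of size at least $2$. A \emph{rainbow matching} for $A_1,\ldots,A_n$ consists of $n$ pairwise disjoint two-element subsets of $X$, the $i$th of which lies in a class of $A_i$. Let $\mathfrak v(n)$ be the least integer such that a rainbow matching exists whenever $|K_i|\ge\mathfrak v(n)$ for all $i$.

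Taking $n$ copies of one relation with $n-1$ classes of size $3$ shows that $\mathfrak v(n)\ge 3n-2$. For $n=3$ this is not tight: Take two disjoint sets of size $4$, and let the three relations pair up each of them in the three possible ways. In fact, Grinblat proved that $\mathfrak v(3)=9$. He asked whether $3n-2$ is the true value for all $n\ge4$.

The upper bound $10n/3+O(\sqrt n)$ of Grinblat~\cite{g15} was lowered to $16n/5+O(1)$ by Nivasch and Omri~\cite{NO}, and to $3n+O(\sqrt n)$ by Clemens, Ehrenm\"uller, and Pokrovskiy~\cite{CEP}. The strongest previous result is due to Munh\'a Correia and Sudakov~\cite{MS}, who proved that $\mathfrak v(n)=3n-2$ for all $n$ beyond an unspecified constant $n_0$. We remove this restriction.

\begin{theorem}\label{thm_main}
Let $n\ge4$, and let $A_1,\ldots,A_n$ be equivalence relations on a finite set whose kernels all have size at least $3n-2$. Then $A_1,\ldots,A_n$ have a rainbow matching. Hence $\mathfrak v(n)=3n-2$ for every $n\ge4$.
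\end{theorem}

By the two examples above, neither the bound $3n-2$ nor the range $n\ge4$ can be improved. The proof is self-contained and uses no computation.

\subsection{Overview of the proof}

We regard the relations as colors. In a minimal counterexample all colors but one can be represented. We represent as many of them as possible by a \emph{switch}, that is, by two disjoint edges of which either one may be used. We require the switches to form a forest, which allows us to avoid any one prescribed vertex in each tree. Subject to this, we minimize the number of trees. The argument then has three steps.

In the first step, a charging argument shows that the missing color covers all vertices of some tree. It can therefore replace a switch of that tree, whose color becomes the missing one.

In the second step we compare colors that are linked by such replacements. They cannot have disjoint edges across another switch, since this would merge two trees. A set of size $4$ has only three perfect matchings, and it follows that four colors cannot be linked through three different trees (Lemma~\ref{lem_four}). This explains the threshold $n=4$.

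In the third step we examine what remains. The structure then has at most three trees, and at most one color is represented by a single edge. A closer look at the leaves of the trees rules out these configurations.

\subsection{Related work}

Our switches come from the \emph{track} of Nivasch and Omri~\cite{NO}, which builds on Grinblat's argument and consists of vertex-disjoint configurations of this kind. The basic charging argument also follows~\cite{NO}. We take the term \emph{horn} from~\cite{MS}; counting the edges of several colors at one matching edge is an idea used both there and in~\cite{MPS}. The ingredients added here are forests of overlapping switches and the extremal choice of such a forest. Unlike~\cite{MS}, we use no random sampling and no estimates on edge multiplicities.

When few relations share any given pair, kernels of size $2n+o(n)$ already suffice~\cite{MY,MPS}. For relations whose classes have size at most $2$, see the remark at the end of the paper.

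\section{Proof of Theorem~\ref{thm_main}}

Suppose that the theorem fails. By splitting classes, we may assume that every class has size at most $3$. We call the elements of $X$ \emph{vertices} and the relations \emph{colors}. Two distinct vertices that are equivalent in color $p$ are \emph{$p$-neighbors}, and they form a \emph{$p$-edge}.

\begin{observation}\label{obs_cover}
If every $p$-edge meets a set $Y$, then $|K_p|\le2|Y|$.
\end{observation}

Indeed, each class in $K_p$ then has at most one vertex outside $Y$. Since all kernels have size at least $10$, it follows that any three colors have a rainbow matching. Keep only a minimal set of colors that has no rainbow matching, and let its size be $m+1$. Then $m\ge3$, any $m$ of the colors have a rainbow matching, and
\[
|K_p|\ge 3m+1\qquad\text{for every color }p.
\]
We say that we \emph{win} if we find a rainbow matching for all $m+1$ colors, which is a contradiction.

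\paragraph{Forests.}
A \emph{switch} $\{f\mid f'\}$ consists of two disjoint edges of the same color, called its \emph{sides}. A set of switches of distinct colors is a \emph{forest} if the bipartite incidence graph between vertices and switches is acyclic. Its \emph{components} are \emph{isolated vertices} and \emph{trees}; we use the same letter for a tree and for its vertex set. A tree with $t$ switches has $3t+1$ vertices. We call it a \emph{quad} if $t=1$, and \emph{big} if $t\ge2$.

\begin{observation}\label{obs_avoid}
If $Y$ has at most one vertex in each component of a forest, then we can choose one side of each switch so as to obtain a matching disjoint from $Y$.
\end{observation}

To see this, root each tree at a vertex, using the one in $Y$ if there is one, and choose from each switch the side that does not contain its parent. When we describe a win we list only a few edges; the other colors keep their current edges or are supplied by Observation~\ref{obs_avoid}.

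Deleting a switch $g$, but not its vertices, splits its tree $T$ into four \emph{pieces}. A piece is \emph{trivial} if it is a single vertex. An edge \emph{crosses} $g$ if it joins two different pieces. There are three ways to divide the pieces into two pairs; we call them \emph{patterns}. A crossing edge \emph{belongs} to the pattern that pairs the two pieces it joins. Two crossing edges are \emph{opposite} if together they meet all four pieces. The pattern of $g$ is the one to which its sides belong. A color \emph{has} a pattern if it has two opposite edges belonging to it. In that case it \emph{can replace} $g$: The two edges form a switch, and substituting it for $g$ gives a tree on the same vertices.

A switch with three trivial pieces is a \emph{leaf}, and these three vertices form its \emph{cell}. (In a quad, any three vertices can serve as the cell.) An edge crossing a leaf is \emph{inner} if it lies in the cell, and \emph{outer} otherwise. The vertex of the cell on the outer side of the leaf is its \emph{tip}. Every nontrivial piece of a switch contains the cell of a leaf. Thus a big tree has at least two leaves, and their cells are disjoint.

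A vertex of $T$ is \emph{$p$-bare} in $T$ if it has no $p$-neighbor in $T$. Let $d_p(T)$ be the number of such vertices; we say that $p$ \emph{covers} $T$ if $d_p(T)=0$. These notions depend only on the vertex set of $T$. A color $p$ not used in $T$ is \emph{blocked} by $T$ if $p$ and the colors of $T$ have no rainbow matching inside $T$.

\begin{observation}\label{obs_blocked}
Let $p$ be blocked by $T$, and let $g$ be a switch of $T$.
\begin{enumerate}
\item[(a)] No $p$-edge belongs to the pattern of $g$.
\item[(b)] If $g$ is a leaf, then the class of an inner $p$-edge has no third vertex in $T$. If its cell has no $p$-bare vertex, then $p$ can replace $g$. In particular, $p$ can replace some leaf whenever $d_p(T)\le1$.
\item[(c)] If $T$ is a quad, then the $p$-edges in $T$ are disjoint, so $d_p(T)$ is even.
\end{enumerate}
\end{observation}

\begin{proof}
An edge as in (a) could be used together with the side of $g$ opposite to it. By (a), every inner $p$-edge contains the tip, and the tip has at most one $p$-neighbor in $T$, which lies in the cell. If the cell has no bare vertex, its third vertex must therefore be on an outer $p$-edge. This gives (b). For (c), note that any three vertices of a quad contain a side.
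\end{proof}

\begin{lemma}\label{lem_short}
Let $p$ be blocked by $T$, with $d_p(T)\le2$. Suppose that $p$ cannot replace any switch of $T$ that has at least two trivial pieces. Then $d_p(T)=2$, and $T$ has at most two switches. If it has two, then the $p$-bare vertices are their tips.
\end{lemma}

\begin{proof}
Every cell contains a bare vertex, so $T$ has at most two leaves. Hence every switch has at least two trivial pieces, and $p$ can replace none.

Let $g$ be a switch. The $p$-edges crossing $g$ define a subgraph of a $4$-cycle on its pieces, with no perfect matching. So some piece is met by none of these edges. Delete the incidence between $g$ and its vertex in that piece. Doing this for all $t$ switches splits the incidence tree into $t+1$ parts, and no $p$-edge joins two different parts.

A part with no switch is a bare vertex. A part with exactly one switch has three vertices, two of which form a side; so it contains at most one $p$-edge, and it also has a bare vertex. Hence $t+1\le d_p(T)+\lfloor t/2\rfloor$, which gives $d_p(T)=2$ and $t\le2$.

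If $t=2$, then one part contains both switches and has no bare vertex. It consists of their common vertex and two vertices of each cell. If it contained a tip, then the tip would be on an inner edge, and the other three vertices would be pairwise equivalent. But these three contain a side.
\end{proof}

\paragraph{Optimal states.}
A \emph{state} $(R,F,c)$ consists of a matching $R$ of colored edges, a forest $F$ on $X\setminus V(R)$, and a \emph{missing} color $c$, such that every other color occurs exactly once in $R\cup F$. States exist, since we may take $F=\emptyset$. Components of $F$ are always taken in $X\setminus V(R)$. Let $r=|R|$ and $k=|F|$, so that $r+k=m$, and let $q$ be the number of trees. A state is \emph{optimal} if $k$ is as large as possible and, subject to this, $q$ is as small as possible.

\begin{observation}\label{obs_state}
In an optimal state, $c$ is blocked by every tree. If $p$ is $c$ or a color of $R$, then every $p$-edge disjoint from $V(R)$ lies inside a tree.
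\end{observation}

The statements about $c$ hold since otherwise we win. If $ab\in R$ had the same color as an edge $f$ joining two components, then we could move $ab$ out of $R$ and add the switch $\{ab\mid f\}$ to $F$.

When $c$ replaces a switch, we get an optimal state with the same $R$ and the same components, in which the color of that switch is missing. To keep track of several replacements, we define a \emph{frame}. Start with an optimal state and the set $\mathcal C=\{c\}$. Any number of times, choose a color $p\in\mathcal C$ and a switch that $p$ can replace, in a tree not used before, and add the color $j$ of that switch to $\mathcal C$. We call the position of this switch a \emph{link} between $p$ and $j$; it can be \emph{held} by either color.

The links join the colors of $\mathcal C$ into a connected acyclic graph. For $p\in\mathcal C$, let each link be held by its end farther from $p$. This gives an optimal state in which $p$ is missing, the \emph{state of $p$}, and the same frame can be built starting from it. In particular, the two colors of a link have different patterns there, and every connected subset of $\mathcal C$ is again a frame.

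\begin{lemma}\label{lem_frame}
Let $p,p'$ be colors of a frame.
\begin{enumerate}
\item[(a)] Let $ab\in R$, let $xa$ be a $p$-edge, and let $yb$ be a $p'$-edge, where $x,y\notin V(R)$. Then $x$ and $y$ lie in the same component.
\item[(b)] Suppose that $p\ne p'$ and that every link has a trivial piece. Let $g$ be a switch in a tree that contains no link. Then no $p$-edge is opposite to a $p'$-edge at $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p=p_0,p_1,\ldots,p_t=p'$ be the path of links from $p$ to $p'$. Let every other link be held by its end farther from this path, and delete the $t$ switches at the links of the path.

At each of these $t$ links, the switches of the two colors form a $4$-cycle on the pieces. Select one piece, and keep the two edges of the cycle that avoid it. They join the other three pieces in a path, and there is one edge of each color. Thus each of $p_1,\ldots,p_{t-1}$ receives two edges, which form a switch, while $p_0$ and $p_t$ still need one more edge each. (If $t=0$, then $p_0$ needs two.)

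Suppose that (a) fails. Whenever the tree of a link contains $x$ or $y$, select the piece that contains this vertex. Remove $ab$ from $R$, give $xa$ to $p_0$, and give $yb$ to $p_t$. We obtain $t+1$ new switches. Each meets four components of the remaining forest; consecutive ones share exactly one component, and the others share none. So we have a state with $k+1$ switches, in which the color of $ab$ is missing.

Suppose that (b) fails. Select a trivial piece at each link, delete $g$, and give the two opposite edges to $p_0$ and $p_t$. In the same way we obtain a state with $k$ switches, in which the color of $g$ is missing. Apart from $t$ vertices that become isolated, $t+1\ge2$ trees have merged into one. So $q$ has decreased.
\end{proof}

\begin{charging}
Fix an optimal state, and let $p$ be $c$ or a color of $R$. Call a vertex of $K_p\setminus V(R)$ \emph{loose} if all its $p$-neighbors are in $V(R)$. For each loose vertex $x$, choose one $p$-edge $xa$, called the \emph{leg} starting at $x$, and charge $x$ to the edge of $R$ that contains $a$. An edge of $R$ that receives two legs of color $p$ is a \emph{horn} of $p$.
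\end{charging}

By transitivity, the legs of one color are disjoint. By Observation~\ref{obs_state}, every vertex of $K_p$ is in $V(R)$, or is a non-bare vertex of a tree, or is loose. A loose vertex is isolated or bare. Hence, if $p$ has $\lambda_p$ legs, then $3m+1\le 2r+\sum_T(|T|-d_p(T))+\lambda_p$, that is,
\begin{equation}\label{eq_legs}
\sum_T\bigl(1-d_p(T)\bigr)+\lambda_p\ge r+1.
\end{equation}

By Lemma~\ref{lem_frame}(a) with $p=p'=c$, the two legs of a horn of $c$ start in the same tree. Let $h_c(T)\le d_c(T)/2$ be the number of horns of $c$ whose legs start in $T$, and let $z$ be the number of edges of $R$ that receive no leg of $c$. Then \eqref{eq_legs} becomes
\begin{equation}\label{eq_horns}
\sum_T\bigl(1-d_c(T)+h_c(T)\bigr)\ge 1+z.
\end{equation}
A term can be positive only if $d_c(T)=0$. Therefore, \emph{the missing color covers some tree}.

Given a frame, choose legs for each of its colors in the state of that color. Call a tree \emph{heavy} if the legs of some horn of one of these colors start in it, and \emph{light} otherwise.

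\begin{lemma}\label{lem_light}
Every color $p$ of a frame satisfies $\sum_{T\ \mathrm{light}}(1-d_p(T))\ge1$.
\end{lemma}

\begin{proof}
For each heavy tree $T$, fix a horn $e_T$ whose legs start in $T$. By Lemma~\ref{lem_frame}(a), every leg of a color of the frame that ends in $e_T$ starts in $T$. In particular, the edges $e_T$ are distinct. Suppose that there are $h$ heavy trees. The legs of $p$ that start outside them end in the other $r-h$ edges of $R$, at most one in each. Hence
\[
|K_p|\le 2r+\sum_{T\ \mathrm{heavy}}|T|+\sum_{T\ \mathrm{light}}\bigl(|T|-d_p(T)\bigr)+r-h
=3m+\sum_{T\ \mathrm{light}}\bigl(1-d_p(T)\bigr).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem_four}
A frame whose links are all leaves has at most three colors. In particular, in an optimal state at most two trees satisfy $d_c(T)\le1$.
\end{lemma}

\begin{proof}
Suppose that such a frame has four colors, and let $D(T)$ be the sum of $d_p(T)$ over them. By Lemma~\ref{lem_light}, the sum of $4-D(T)$ over the light trees is at least $4$. We get a contradiction by showing that $D(T)\ge4$ for all trees but at most one, and that $D(T)\ge1$ for that one.

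Unless the frame is a path with its middle link in $T$, some three of its colors form a frame with no link in $T$. Consider $T$ in the states of these three colors, and take any leaf of it. The three colors have no edge in the pattern of the leaf, and by Lemma~\ref{lem_frame}(b), no two of them have opposite edges there. If two of them have no bare vertex in the cell, then they have the two remaining patterns, so the third has no crossing edge at all. Otherwise, at least two of them have a bare vertex in the cell. In both cases the cell contributes at least $2$ to $D(T)$. If $T$ is big, then two cells give $D(T)\ge4$. If $T$ is a quad, then the same two cases give $D(T)\ge4$ by Observation~\ref{obs_blocked}(c).

Now let the frame be a path $j,p,p',j'$ whose middle link is in $T$, and suppose that all four colors cover $T$. Then $j$ has a pattern at this link. It is not that of $p'$, by Observation~\ref{obs_blocked}(a), and it is not that of $p$, by Lemma~\ref{lem_frame}(b) for the frame $\{j,p\}$. So $j$ has the third pattern, and by symmetry so does $j'$. We win by giving opposite edges to $j$ and $j'$, and letting $p$ and $p'$ hold the other two links.

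The last assertion follows from Observation~\ref{obs_blocked}(b).
\end{proof}

Next we compare the missing color with a color of $R$.

\begin{lemma}\label{lem_rigid}
In an optimal state, let $ab\in R$ have color $\ell$, let $xa$ be a leg of $c$, and let $S$ be the component of $x$. Let $\varphi=0$ if $x$ is isolated; otherwise, let $\varphi$ be the number of legs of $c$ that start at isolated vertices.
\begin{enumerate}
\item[(a)] The color $\ell$ is blocked by every tree other than $S$, and at no switch of such a tree is an $\ell$-edge opposite to a $c$-edge.
\item[(b)] $\displaystyle\sum_{T\ne S}\bigl(2-\max\{d_c(T),d_\ell(T)\}\bigr)\ge2-\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $\ell$ is not blocked, then we win by giving $xa$ to $c$. If a $c$-edge $f$ and an $\ell$-edge $f'$ are opposite at $g$, then exchanging $ab$ and $g$ for the switches $\{xa\mid f\}$ and $\{ab\mid f'\}$ increases $k$.

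(b) Consider only those legs of $c$ and $\ell$ that start outside $S$, and let $\Lambda$ be their number. None of them ends in $ab$. For $c$ this follows from Lemma~\ref{lem_frame}(a). If $\ell$ had such a leg starting at $y$, then we would win with $xa$ and $yb$.

Let $a'b'$ be another edge of $R$. Call a $c$-leg $x'a'$ and an $\ell$-leg $y'b'$ at its two different ends a \emph{couple}. Then $x'$ and $y'$ lie in the same component, since otherwise we could exchange $ab$ and $a'b'$ for the switches $\{xa\mid x'a'\}$ and $\{ab\mid y'b'\}$. The number of legs at $a'b'$ is at most $2$ plus the number of couples there. At most $\min\{d_c(T),d_\ell(T)\}$ couples start in a tree $T$.

If $x$ is not isolated, then at most $\varphi$ couples start at isolated vertices. If $x$ is isolated, then exchanging $ab$ for $xa$ gives an optimal state in which $\ell$ is missing. So Lemma~\ref{lem_frame}(a) applies to each of $c$ and $\ell$, and an edge $a'b'$ with a couple starting at an isolated vertex receives only those two legs. In both cases,
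\[
\Lambda\le2(r-1)+\sum_{T\ne S}\min\{d_c(T),d_\ell(T)\}+\varphi.
\]
On the other hand,
\[
6m+2\le|K_c|+|K_\ell|\le4r+2|S|+\sum_{T\ne S}\bigl(2|T|-d_c(T)-d_\ell(T)\bigr)+\Lambda.
\]
Since $|S|+\sum_{T\ne S}(|T|-1)=3k+1$, the claim follows.
\end{proof}

\paragraph{Three colors at one cell.}
Let $(R,F,c)$ and $(R,F',c)$ be optimal states with the same components, and let $T$ be a tree covered by $c$. We call $Z\subset T$ a \emph{double cell} for $c$ if it is the cell of a leaf in both forests, and these two leaves have different patterns. In that case $c$ has the third pattern at $Z$.

\begin{lemma}\label{lem_double}
Suppose that $Z\subset T$ is a double cell for $c$, with forests $F$ and $F'$.
\begin{enumerate}
\item[(a)] The color $c$ has no legs. Moreover, $\sum_{T'}(1-d_c(T'))\ge r+1$ and $q+r\le3$.
\item[(b)] Let $g$ be a switch outside $T$ that is common to $F$ and $F'$ and has a trivial piece in $F$. Then $c$ cannot replace $g$ in both forests.
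\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $c$ has a leg. Choose one that starts at an isolated vertex if possible, and apply Lemma~\ref{lem_rigid} to it, with $\varphi=0$. We have $S\ne T$, since $c$ covers $T$. By part (a) of that lemma, applied in both states, $\ell$ has no edge in any of the three patterns at $Z$. Hence $d_\ell(T)\ge3$. By Lemma~\ref{lem_four}, at most one other tree has $d_c\le1$. So the sum in part (b) of that lemma is at most $-1+2<2$, a contradiction.

The first inequality is now \eqref{eq_legs}. If $q=1$, then it gives $r=0$. If $q\ge2$, then its left side is at most $2-(q-2)$, by Lemma~\ref{lem_four}. Thus $q+r\le3$.

(b) Otherwise, the color $\ell$ of $g$ is missing in two optimal states, and it is blocked by both versions of $T$. Together with Lemma~\ref{lem_frame}(b) for the frame $\{c,\ell\}$, this again gives $d_\ell(T)\ge3$. Since $\lambda_\ell\le2r$, inequality \eqref{eq_legs} for $\ell$ gives $q-3+2r\ge r+1$, contrary to (a).
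\end{proof}

\begin{lemma}\label{lem_small}
Suppose that $m\le4$, and that three colors have three different perfect matchings on a set $Q$ of size $4$. Let $\ell$ be a fourth color. Suppose that for each $p$ among the three, the colors other than $p$ and $\ell$ have a rainbow matching disjoint from $Q$. Then we win.
\end{lemma}

\begin{proof}
An $\ell$-edge inside $Q$ would be disjoint from an edge in $Q$ of one of the three colors, and we would win. So assume that there is none. Let $N$ be one of the given matchings, omitting $p$ and $\ell$. Since $2|V(N)|=4(m-1)\le3m$, Observation~\ref{obs_cover} gives an $\ell$-edge disjoint from $V(N)$. It has at most one vertex in $Q$, so it is disjoint from a $p$-edge in $Q$.
\end{proof}

Now consider two leaves of a big tree $T$ that is covered by the missing color $c$. For $i=1,2$, let the $i$th leaf be $\{a_iu_i\mid b_ix_i\}$, with color $p_i$ and cell $Z_i=\{a_i,u_i,b_i\}$. Choose the notation so that $a_ib_i$ is the inner edge of $c$. Let $C$ be the tree, or single vertex, that remains after deleting both leaves and their cells.

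\begin{lemma}\label{lem_two}
Suppose that $p_1$ and $p_2$ also cover $T$. Then, for $i=1,2$, the pair $u_ib_i$ is a $p_{3-i}$-edge, and $a_i$ has a $p_{3-i}$-neighbor in $C$. Thus $c,p_1,p_2$ have three different inner edges in each $Z_i$, and each of these six edges is the intersection of $T$ with a class.
\end{lemma}

\begin{proof}
Since $c$ can replace the first leaf, Observation~\ref{obs_blocked}(b) shows that $a_1u_1$ is the intersection of $T$ with a class of $p_1$. Therefore, a vertex of $Z_2$ that has a $p_1$-neighbor in $Z_1$ is a $p_1$-neighbor of $b_1$, and hence of $x_1\in C$.

If $b_2$ had a $p_1$-neighbor $y\in C$, then we would win with $b_2y$, $a_2u_2$, $a_1b_1$, in colors $p_1,p_2,c$. If $a_2u_2$ were a $p_1$-edge, then we would win with $a_2u_2$, $b_2x_2$, $a_1b_1$, in the same colors. Hence the $p_1$-class of $b_2$ meets $T$ in exactly $a_2b_2$ or $u_2b_2$, and the third vertex of $Z_2$ has a $p_1$-neighbor in $C$. The symmetric statement holds for $p_2$ and $Z_1$.

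Finally, if $a_2b_2$ is a $p_1$-edge, then we win by giving $a_2b_2$ to $c$, an edge from $u_2$ to $C$ to $p_1$, and an inner edge of $Z_1$ to $p_2$. The case of $a_1b_1$ is symmetric.
\end{proof}

\begin{lemma}\label{lem_span}
An optimal state cannot have $r=0$ and $q=1$.
\end{lemma}

\begin{proof}
Suppose otherwise. Then every optimal state consists of one tree with $m\ge3$ switches, and the missing color covers it. The color of a leaf becomes missing when the leaf is replaced, so it covers the tree as well. Thus Lemma~\ref{lem_two} applies to any two leaves in any optimal state. We keep the notation of that lemma.

\emph{Step 1: The tree has only two leaves.} Suppose that there is a third, labeled in the same way. By Lemma~\ref{lem_two}, $u_1b_1$ is a $p_3$-edge, and $u_3b_3$ is a class within $T$ for both $p_1$ and $p_2$. Moreover, $a_1$ has a $p_2$-neighbor $y\in C$, and necessarily $y\notin\{u_3,b_3\}$. We win with $u_1b_1$, $a_1y$, $u_3b_3$, $a_2b_2$, in colors $p_3,p_2,p_1,c$.

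\smallskip
Let $P=\{c,p_1,p_2\}$. For $p\in P$, let $w_i^p$ be the vertex of $Z_i$ outside the inner edge of $p$. We call a $p$-neighbor of $w_i^p$ in $C$ an \emph{$i$-landing} of $p$. The colors $p_1,p_2$ have landings of both kinds. Either $c$ also does, or it has none and $u_1u_2$ is a $c$-edge.

Every $p\in P$ is blocked by $C$, since the other two colors can take inner edges. A vertex that is $p$-bare in $C$ must be the only $i$-landing of $p$ for some $i$, so $d_p(C)\le2$. We record two more facts.

First, let $x$ be a $1$-landing and $x'$ a $2$-landing of two different colors. Attaching the corresponding leaves to $C$ gives an optimal state. So by Step~1:
\begin{quote}
$(*)$ Either $C$ is a quad and $x\ne x'$, or $C$ has exactly two leaves, and $x,x'$ lie in their cells, one in each.
\end{quote}

Second, suppose that $p\in P$ can replace a switch of $C$, of color $\ell$, and that the other two colors of $P$ have landings of both kinds. After the replacement, these two can be placed at $Z_1,Z_2$ in either order, giving optimal states in which $\ell$ is missing. Hence $\ell$ covers $T$, and by Observation~\ref{obs_blocked}:
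\begin{quote}
$(**)$ The inner edges of $p$ in $Z_1$ and $Z_2$ are also $\ell$-edges.
\end{quote}

\emph{Step 2: The color $c$ has landings.} Otherwise $c$ covers $C$. By $(*)$, some leaf of $C$ has a cell $Y$ that contains $x_1$ but not $x_2$. Let $\ell$ be its color. Since $c$ can replace this leaf, $(**)$ allows us to give $u_1u_2$ to $c$, $a_2b_2$ to $\ell$, and $b_1x_1$ to $p_1$. We win if some $p_2$-edge joins a vertex of $Y\setminus\{x_1\}$ to $a_1$ or to a vertex of $C\setminus\{x_1\}$.

Each vertex of $Y\setminus\{x_1\}$ has a $p_2$-neighbor in $C\cup\{a_1,b_2\}$, and if $b_2$ is such a neighbor, then so is $x_2$. So the required edge exists unless both vertices of $Y\setminus\{x_1\}$ are $p_2$-neighbors of $x_1$. But then they form such an edge themselves.

\smallskip
If $C$ is big, it now follows from $(*)$ that all $1$-landings lie in one cell $Y_1$ of $C$. (Compare any two of them with a $2$-landing of a color different from theirs.) Hence all $2$-landings lie in the other cell $Y_2$.

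\smallskip
\emph{Step 3: No color of $P$ can replace a switch of $C$.} Suppose that $p$ can replace $g$, of color $\ell$, and let $P=\{p,p',p''\}$. Mark the pieces of $g$ in $C$ that contain a landing of $p$. We win if some $p'$-edge crossing $g$ misses a marked piece. Indeed, if that piece contains an $i$-landing, then by $(**)$ we can give opposite edges at $Z_i$ to $\ell$ and $p$, and an inner edge of $Z_{3-i}$ to $p''$.

If $g$ is not a leaf of $C$, then $Y_1$ and $Y_2$ lie in two different marked pieces. The other pieces are trivial and contain no landings, so each of them is on a crossing $p'$-edge. Such an edge misses a marked piece.

If $g$ is a leaf of $C$, then some $p'$-edge crosses it, because $d_{p'}(C)\le2$. So it suffices to find three marked pieces. An $i$-landing of $p$ that forms a trivial piece has a $p$-neighbor in $C$, which is a second $i$-landing. Thus, if $g$ has cell $Y_i$, then two vertices of $Y_i$ and the piece containing $Y_{3-i}$ are marked. If $C$ is a quad, then $p$ has two landings of each kind, and all four are distinct since classes have size at most $3$.

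\smallskip
\emph{Step 4: Conclusion.} By Lemma~\ref{lem_short}, $C$ has at most two switches, so $m\le4$. Moreover, each $p\in P$ has exactly two bare vertices in $C$: a $1$-landing $v_p$ and a $2$-landing.

Suppose that $m=4$. Then every $v_p$ is the tip $v$ in $Y_1$, so the colors of $P$ have three different perfect matchings on $Z_1\cup\{v\}$. Let $\ell$ be the color of the leaf with cell $Y_1$. Of any two colors of $P$, one can take an inner edge of $Z_2$ and the other an edge crossing this leaf, which avoids the bare vertex $v$. So Lemma~\ref{lem_small} applies.

Suppose that $m=3$, and let $\ell$ be the color of the quad $C$. Each $p\in P$ has one edge $f_p$ in $C$; it meets both sides and avoids $v_p$. If $\{v_p,v_{p'}\}$ is a side, then we win by giving $w_1^pv_p$ to $p$, $w_1^{p'}v_{p'}$ to $p'$, the other side to $\ell$, and an inner edge of $Z_2$ to the third color. Hence the three vertices $v_p$ are not all distinct. Write $P=\{p,p',p''\}$ with $v_p=v_{p'}=v$.

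Call a rainbow matching for $P$ \emph{standard} if it has one edge in each of $C,Z_1,Z_2$. There is one for every assignment of the colors to these sets, and every vertex outside $C$ is missed by one of them. Every $\ell$-edge must meet all of them. A vertex outside $C$ with an $\ell$-neighbor in $C$ would be an $\ell$-neighbor of both vertices of a side, and no standard matching covers both. So there is no such vertex, and it also follows that $K_\ell\subseteq T$. Since $|T|=10$, the vertex $w=w_1^{p''}$ has an $\ell$-neighbor $y\in Z_1\cup Z_2$.

The standard matchings show that $y\in Z_1$ or $y=w_2^{p''}$. In the first case $wy$ is the inner edge of $p$ or $p'$, say of $p$. In both cases we win with $wy$, $w_1^pv$, $f_{p'}$, and the inner edge of $p''$ in $Z_2$.
\end{proof}

\paragraph{The final choice of a state.}
Call an optimal state \emph{best} if it maximizes the number of switches whose color covers their own tree. Suppose that, in a best state, $c$ covers a tree $T$ and replaces one of its switches. Then the color of that switch must also cover $T$, and the new state is again best.

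\begin{lemma}\label{lem_quad}
In a best state, every tree covered by $c$ is a quad.
\end{lemma}

\begin{proof}
Suppose that $c$ covers a big tree. Then Lemma~\ref{lem_two} applies to it, so $p_1,p_2$ can be placed at $Z_1,Z_2$ in either order. Thus $Z_1$ is a double cell for $c$. By Lemma~\ref{lem_double}(b), $c$ cannot replace a leaf of any other tree, so $d_c\ge2$ on all other trees. Lemma~\ref{lem_double}(a) then gives $r=0$ and $q=1$, contrary to Lemma~\ref{lem_span}.
\end{proof}

\begin{lemma}\label{lem_one}
In a best state, only one tree satisfies $d_c(T)\le1$.
\end{lemma}

\begin{proof}
Let $Q$ be a quad covered by $c$, and let $p$ be its color. Suppose that $c$ can also replace a leaf of another tree $T$, with cell $Z$ and color $j$. Consider the frame $\{p,c,j\}$. By Lemma~\ref{lem_four}, each of its colors has at least two bare vertices in every tree other than $Q$ and $T$.

We may assume that $j$ covers $Q$. For otherwise $d_j(Q)\ge2$, and Lemma~\ref{lem_light} shows first that $Q$ is heavy, and then that all three colors cover $T$. In that case $T$ is a quad by Lemma~\ref{lem_quad}, and we interchange $(Q,p)$ with $(T,j)$.

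By Observation~\ref{obs_blocked}(a) and Lemma~\ref{lem_frame}(b), the colors $p,c,j$ have three different perfect matchings on $Q$. Since $c,j$ can be placed at $Q,Z$ in either order, $Q$ contains a double cell for $p$. Lemma~\ref{lem_double}(a) gives $d_p(T)\le1$.

We claim that $Z$ has no $p$-bare vertex. Otherwise $d_p(T)=1$, so $T$ is big, and Lemma~\ref{lem_double}(a) gives $r=0$ and $q=2$. In its own state, $p$ can replace another leaf of $T$, with cell $Z'$ and color $j'$. By \eqref{eq_legs}, $d_{j'}(Q)\le1$, so $j'$ covers $Q$. Its perfect matching there differs from those of $c$ and $p$, by Observation~\ref{obs_blocked}(a) and Lemma~\ref{lem_frame}(b). So we win by giving two disjoint edges of $Q$ to $j$ and $j'$, an inner edge of $Z$ to $c$, and an inner edge of $Z'$ to $p$. This proves the claim.

Hence any two of $p,c,j$ can be placed at $Q,Z$ in either order, and $Q$ contains a double cell for each color $s\in\{p,c,j\}$. Let $F^-$ be the forest obtained by deleting the switches at $Q$ and $Z$. Each $s$ is blocked by the trees of $F^-$. A switch with two trivial pieces in $F^-$ still has one when the leaf at $Z$ is put back, so $s$ cannot replace it, by Lemma~\ref{lem_double}(b). Thus Lemma~\ref{lem_short} applies to every tree of $F^-$ with at most two $s$-bare vertices. Note also that $d_s(T\setminus Z)\le d_s(T)+1$, by Observation~\ref{obs_blocked}(b).

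By Lemma~\ref{lem_double}(a), there are three possibilities for $(q,r)$. If it is $(2,0)$, then $d_s(T)\le1$ for each $s$, and $T\setminus Z$ is a tree with $m-2\ge1$ switches. If it is $(3,0)$ or $(2,1)$, then each $s$ covers $T$, so $T\setminus Z$ is a single vertex by Lemma~\ref{lem_short}; and if $q=3$, then the third tree has exactly two $s$-bare vertices.

So if $r=0$, then $F^-$ has exactly one tree, and this tree has at most two bare vertices for each $s$. By Lemma~\ref{lem_short}, $m\le4$. Let $\ell$ be the color of a leaf of this tree. Of any two of $p,c,j$, one can take an inner edge of $Z$ and the other an edge crossing this leaf. So Lemma~\ref{lem_small} applies.

Finally, let $(q,r)=(2,1)$. Then $m=3$, and $p,c,j$ have three different perfect matchings on each of the quads $Q,T$. Let $ab\in R$ have color $\ell$. At least seven vertices of $K_\ell$ lie outside the class of $ab$, so by Observation~\ref{obs_state}, $\ell$ has an edge in each quad. Choose $s\in\{p,c,j\}$ whose perfect matchings contain neither of these two edges. Since $s$ has no legs and $|K_s|\ge10$, there is an $s$-edge at $a$. It misses one of the quads. In that quad, give disjoint edges to $\ell$ and to a color other than $s$. The last color has an edge in the other quad that avoids the $s$-edge, and we win.
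\end{proof}

We can now finish the proof. Take a best state. Let $Q$ be the quad covered by $c$, and let $p$ be its color. Replacing it gives a best state in which $p$ is missing. By Lemma~\ref{lem_one} and \eqref{eq_horns}, the following holds for each of $c$ and $p$: Every edge of $R$ receives a leg, and every tree other than $Q$ has exactly two bare vertices, at which the two legs of a horn start.

Let $\pi=\{f,f'\}$ be the perfect matching of $Q$ that differs from those of $c$ and $p$. Apply Lemma~\ref{lem_rigid} to a leg of $c$ for which $\varphi\le1$. Only $Q$ can contribute a positive term in part (b), so $d_\ell(Q)\le1$. By part (a), $f$ and $f'$ are then $\ell$-edges.

Suppose that $r\ge2$. Choose legs $xa$, $x'a'$ of $c$ that end in different edges $ab,a'b'\in R$, with both $x$ and $x'$ isolated if possible. Then $\varphi\le1$ for both legs, and $x,x'$ lie in different components other than $Q$. Hence we can exchange $ab$, $a'b'$, and the switch at $Q$ for the three switches
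\[
\{xa\mid x'a'\},\qquad\{ab\mid f\},\qquad\{a'b'\mid f'\}.
\]
This increases $k$, a contradiction.

So $r\le1$. Since $m\ge3$, there is a tree $T\ne Q$, and each such tree has its own horn. Thus $q=2$ and $R=\{ab\}$, where $ab$ is a horn of both $c$ and $p$ with legs starting in $T$. The color $\ell$ of $ab$ has the perfect matching $\pi$.

Suppose that $c$ can replace a switch of $T$ that has a trivial piece, and let $j$ be its color. In the frame $\{c,j\}$ the tree $T$ is heavy, so $j$ covers $Q$ by Lemma~\ref{lem_light}. By Observation~\ref{obs_blocked}(a) and Lemma~\ref{lem_frame}(b), its perfect matching there is $\pi$. We win by letting $c$ replace the switch, giving $f,f'$ to $j,\ell$, and giving $p$ one of its legs. The same argument applies with $c$ and $p$ interchanged.

Therefore Lemma~\ref{lem_short} applies to $T$ for both $c$ and $p$, and $m\le4$. Let $g$ be a leaf of $T$. We check the hypothesis of Lemma~\ref{lem_small} for the colors $c,p,\ell$ on $Q$, with the color of $g$ as the fourth color. To represent $\ell$ together with $c$ or $p$, use $ab$ and an edge crossing $g$. It remains to represent $c$ together with $p$. If $T$ is a quad, then both have perfect matchings on the six vertices of $T\cup\{a,b\}$, so some $c$-edge there is disjoint from some $p$-edge. Otherwise, the tip of $g$ is bare for both colors; give $c$ its leg at the tip, and give $p$ an edge crossing $g$. So we win by Lemma~\ref{lem_small}, and Theorem~\ref{thm_main} is proved. \hfill$\qed$

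\begin{remark}
When all classes have size at most $2$, Theorem~\ref{thm_main} says that any $n\ge4$ matchings of size $\lceil3n/2\rceil-1$ in an arbitrary graph have a rainbow matching of size $n$. Aharoni, Kotlar, and Ziv~\cite{AKZ} proved this for bipartite graphs and matchings of size $\lceil3n/2\rceil+1$. For large $n$, matchings of size $n+o(n)$ are known to suffice~\cite{MPS}, so this special case is of interest only for small $n$.
\end{remark}

\end{document}
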